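\documentclass[12pt,a4paper,reqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poisson}{Poisson}

\title{Local survival and endemic states for infections\\ with recovery and unequal jump rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Particles perform random walks on $\Z^d$, at rate $1$ while healthy and at rate $D>0$ while infected. Infection passes instantly between particles on the same site, and an infected particle that is alone recovers at rate $\lambda$. For $D\neq1$ the infection alters the motion of the population, and the process is not monotone. We prove that the expected number of recovered particles at a site never exceeds a constant $\rho_*(\lambda)$ that does not depend on $D$, on time, or on the initial configuration. This constant is bounded in $\lambda$ and vanishes as $\lambda\to0$. We deduce that an endemic stationary state exists at every density above $\rho_*(\lambda)$. We also deduce, for all $d$ and $D$, that an infection started at the origin survives locally with positive probability, at any density if $\lambda$ is small and for every $\lambda$ if the density is large.
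\end{abstract}

\section{Introduction}

This paper is about an infection with recovery that is carried by random walks on $\Z^d$, when being infected changes the speed of a particle. Kesten and Sidoravicius~\cite{ks06} proved survival, and Baldasso and Stauffer~\cite{bs} proved local survival, under the assumption that all particles move at the same speed. Our aim is to remove this assumption.

The model has a density $\rho>0$, a jump rate $D>0$ and a recovery rate $\lambda\in(0,\infty]$. At time zero each site receives an independent $\poisson(\rho)$ number of particles, and one more particle is added at the origin. The particles at the origin are infected and all others are healthy. Each particle performs a continuous-time simple random walk, with jump rate $1$ while healthy and $D$ while infected. Up to a change of time unit, this covers any two positive rates. A healthy particle is infected as soon as it shares a site with an infected one. An infected particle that is alone at its site becomes healthy at rate $\lambda$, or at once if $\lambda=\infty$. We write $\eta_t(x)$ for the number of particles at $x$ at time $t$, and $\xi_t(x)$ for the number of infected ones.

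For $D=1$ this is the model of~\cite{bs}. In that case the trajectories ignore the infection, they form a stationary Poisson system, and adding particles can only help the infection. All three properties are lost when $D\neq1$. Two-rate models of this kind are known in physics as \emph{diffusive epidemic processes}~\cite{kss,woh,pwf}, and are studied for their transition between a healthy state and an active stationary state.

The infection \emph{survives} if there are infected particles at all times. It \emph{survives locally} if the origin holds an infected particle at arbitrarily large times. Our results involve the threshold
\begin{equation}\label{eq:rhostar}
\rho_*(\lambda)=C_*\min\{\lambda,1\}^{1/(4d+12)},
\end{equation}
where $C_*$ is a large constant that depends only on $d$. What matters is that $\rho_*$ is bounded and tends to zero with $\lambda$; we have not optimized the exponent.

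\begin{teo}\label{t:local}
For every $d\geq1$ and $D>0$ there are constants $c_0,C_0>0$ with the following property. Let $\mathcal E$ be the event that
\begin{equation*}
\liminf_{t\to\infty}\frac1t\int_0^t\xi_s(x)\,ds\geq c_0\rho\qquad\text{for every }x\in\Z^d.
\end{equation*}
If $\rho\geq C_0\rho_*(\lambda)$, then $\P[\mathcal E]>0$. Moreover, $\P[\mathcal E]\to1$ as $\lambda\to0$ with $\rho$ fixed, and $\P[\mathcal E]\to1$ as $\rho\to\infty$, uniformly in $\lambda\in(0,\infty]$.
\end{teo}

Thus both phenomena found in~\cite{bs} occur for all jump rates. There is local survival at any density when $\lambda$ is small, and there is no phase transition in $\lambda$ when the density is large. For $D\neq1$ we know of no earlier proof of survival, even globally.

\begin{remark}
For $D=1$ and small $\lambda$, it is proved in~\cite{bs} that local survival holds almost surely on the event of survival. We do not prove this for $D\neq1$. Theorem~\ref{t:local} only shows that the conditional probability tends to one.
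\end{remark}

\bigskip

The second result establishes the active phase. Let $\mathcal L$ be the generator of the dynamics, acting on bounded functions of the states of finitely many sites. We call a probability measure $\nu$ on configurations \emph{stationary} if $\int\mathcal LF\,d\nu=0$ for all such $F$.

\begin{teo}\label{t:stationary}
Let $d\geq1$, $D>0$, $\lambda\in(0,\infty]$ and $\rho>\rho_*(\lambda)$. There is a translation-invariant stationary measure $\nu$ such that
\begin{equation*}
\int\eta(0)\,d\nu=\rho\qquad\text{and}\qquad\int\xi(0)\,d\nu\geq\rho-\rho_*(\lambda)>0.
\end{equation*}
\end{teo}

Both theorems rest on an estimate that holds for all values of the parameters. Call a particle a \emph{case} at time $t$ if it has been infected at some time in $[0,t]$, and \emph{recovered} if it is a healthy case. Let $R_t(x)$ be the number of recovered particles at $x$.

\begin{teo}\label{t:bound}
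For all $d\geq1$, $D>0$ and $\lambda\in(0,\infty]$, and every initial configuration of finitely many healthy and infected particles,
\begin{equation*}
\E[R_t(x)]\leq\rho_*(\lambda)\qquad\text{for all }x\in\Z^d\text{ and }t\geq0.
\end{equation*}
\end{teo}

Since particles are conserved, any density of cases in excess of $\rho_*(\lambda)$ has to be infected.

\begin{remark}
We use that transmission is instantaneous and that only lone particles recover. We do not treat the rule of~\cite{ks06}, in which transmission requires a jump, nor the finite transmission rates used in physics.
\end{remark}

\bigskip

\noindent\textbf{Overview of the proofs.}
For $D=1$, survival is proved by showing that regions with few particles are rare and that the infection can avoid them. For $D\neq1$ we have no such control, since the infection itself redistributes the particles. We bound the healthy particles from above instead.

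We introduce a fictitious fluid of constant initial density, which evolves by the heat equation. A recovered particle tries to pick up one unit of fluid nearby. It carries this load rigidly and drops it when it is reinfected. Whatever the infection does, the total mass of fluid and loads satisfies the exponential moment bounds of a Poisson system of walks. Hence loaded particles have bounded density.

It remains to see that a recovered particle can find fluid. If the fluid around it has been used up, there are many loaded particles nearby. But the particle has just been infected, so a path of infection ends there. This path reinfects many of the loaded particles and frees their loads. The argument fails with small probability, and the particles for which it fails are passed to a second, thinner fluid that works on a larger scale, and so on. A multi-scale estimate shows that the higher levels are rarely needed. This gives Theorem~\ref{t:bound}.

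For Theorem~\ref{t:local}, we show that a large density of cases in a ball produces a large density of cases in the ball of twice the radius. Theorem~\ref{t:stationary} follows by averaging over space and time.

\bigskip

\noindent\textbf{Related works.}
Without recovery, Kesten and Sidoravicius proved linear growth~\cite{ks05} and a shape theorem~\cite{ks08} for equal rates. Dauvergne and Sly~\cite{ds1} proved linear growth for unequal rates. Their work uses that particles which have not met the infection are free walks conditioned to avoid it, and Lemma~\ref{l:touch} below is a variant of this idea.

With recovery, the proofs in~\cite{bs} rely on the Lipschitz surface of Gracar and Stauffer~\cite{gs}, which requires a Poisson system of walks. Baldasso, Hil\'ario and Ornelas~\cite{bho} treat an infection on a zero-range process in equilibrium, Gracar~\cite{gracar} treats Poisson Brownian motions, and Dauvergne and Sly~\cite{ds2} treat particles that are removed upon recovery. In none of these does the jump rate of a particle depend on its type.

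If healthy particles stand still, one obtains activated random walks. There the analogue of Theorem~\ref{t:bound}, with constant $1$, is immediate, because a site holds at most one sleeping particle. This is the observation behind~\cite[Remark~5]{ks06}; see~\cite{fg,afg} for the active phase at small densities. When healthy particles move, nothing prevents them from piling up, and the fluid is our substitute for that observation. The counting of trees in Lemma~\ref{l:bad} follows the renormalization scheme of Sznitman~\cite{sz}.

\section{Preliminaries}

We first construct the process in a form suited to the proofs, and then give two estimates on how healthy particles meet the infection.

We write $|x|$ for the supremum norm, $B(x,r)=\{z\in\Z^d:|z-x|\leq r\}$ and $B(r)=B(0,r)$. For functions on $\Z^d$ we set $g(V)=\sum_{x\in V}g(x)$ and $\langle f,g\rangle=\sum_xf(x)g(x)$. A \emph{walk} is a rate-one simple random walk. Its generator is $\Delta$ and its transition kernel is $p_t$. We use the following standard bounds (see~\cite{ll}), valid for $t\geq1$ and a walk $W$ started in $B(1)$:
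\begin{gather}
p_t(x)\leq Ct^{-d/2}e^{-|x|/\sqrt t},\qquad\qquad p_t(x)\geq c_At^{-d/2}\quad\text{if }|x|\leq A\sqrt t,\label{eq:kernel}\\
\E\exp\Big(\sup_{s\leq t}|W_s|/\sqrt t\Big)\leq C.\label{eq:displacement}
\end{gather}
We also use that, for all $t\geq0$,
\begin{equation}\label{eq:green}
p_t(x)\leq C\big(1+|x|+\sqrt t\,\big)^{-d}.
\end{equation}

\subsection{The model}

Consider first finitely many labeled particles. Each has its own walk, which it follows until it is first infected. Each also has a rate-$D$ Poisson process of steps, which it takes only while infected. The motion of recovered particles is attached to the sites. Let $\kappa=\min\{\lambda,1\}$ and place at each site a rate-$\kappa$ Poisson process of \emph{marks}. Each mark $(y,s)$ comes with an independent walk $W$.
\begin{itemize}
\item If $\lambda\leq1$, then $W_0=0$. A lone infected particle at $y$ at time $s$ recovers and is \emph{emitted} by the mark.
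\item If $\lambda>1$, then $W_0$ is a uniformly chosen neighbor of $0$. Recoveries are triggered by separate rate-$\lambda$ clocks at the sites, or are immediate if $\lambda=\infty$. A particle that recovers at $y$ \emph{rests} there until it is reinfected or until the next mark at $y$, which \emph{emits} it.
\end{itemize}
An emitted particle is at $y+W_{t-s}$ at time $t$, until it is next infected; we call $t-s$ its \emph{age}. Since a particle is alone when it recovers, a site holds at most one resting particle. By translation invariance,
\begin{equation}\label{eq:marks}
\#\{\text{marks }(y,s):t-u\leq s\leq t,\ y+W_{t-s}=x\}\ \text{ is Poisson with mean at most }\kappa u.
\end{equation}
Let $\F_t$ be generated by all of this randomness up to time $t$, with the walk of a mark $(y,s)$ revealed up to time $t-s$.

\bigskip

\noindent\textbf{The infinite system.}
For the Poisson initial condition, keep only the particles that start in $B(n)$, and let $N_t$ be the number of cases. A particle becomes a case only if its walk meets an infected particle of the system from which it has been removed. Summed over the starting point of the walk, the probability of a meeting is at most the number of jumps made by infected particles plus the time integral of the number of infected sites. The Mecke formula gives
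\[
\E N_t\leq1+\rho+\rho(1+D)\int_0^t\E N_s\,ds.
\]
So $\E N_t$ is bounded uniformly in $n$. The same then holds for the expected number of jumps made by infected particles, which bounds the distance reached by the infection. Hence, with probability tending to one, no particle from outside $B(n)$ meets an infected particle of the $n$-th system by time $t$. On this event, all larger systems have the same cases with the same trajectories up to time $t$. This defines the infinite system. It also shows that estimates on bounded time intervals need only be proved for finite systems, uniformly in $n$.

\bigskip

\noindent\textbf{Time change.}
Let $D_-=\min\{1,D\}$ and $D_+=\max\{1,D\}$, and let $X_i(t)$ be the position of particle $i$. For any $t_0$ and all $t\geq t_0$,
\begin{equation}\label{eq:timechange}
X_i(t)=X_i(t_0)+V^i(a^i_t),
\end{equation}
where the clock $a^i$ increases from zero at a rate in $[D_-,D_+]$, and the $V^i$ are independent walks, independent of $\F_{t_0}$. Likewise, the displacement of $X_i-X_j$ after $t_0$ is $V^{ij}(a^i_t+a^j_t)$ for a walk $V^{ij}$ independent of $\F_{t_0}$, and the walks of disjoint pairs are independent.

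Both facts follow from Meyer's theorem (see~\cite{bn}): counting processes with no common jumps and with continuous, unbounded compensators become independent unit-rate Poisson processes when each is time-changed by its compensator. One applies it to the numbers of jumps in each of the $2d$ directions. The clocks depend on the walks, so we will only use the deterministic bounds on their rates.

\subsection{Meeting the infection}

Fix a time window $[t_0,t_1]$ and a realization of the process. Let $\pi(x)$ be the probability that an independent walk, started from $x$ at time $t_0$, is at an infected site at some time in the window. This is a random variable determined by the infected sites during $[t_0,t_1]$.

\begin{lemma}\label{l:touch}
Let $J_1,\dots,J_l$ be disjoint $\F_{t_0}$-measurable sets, each made of $n$ particles that are healthy and not resting at time $t_0$. Let $N\leq n$ and $q\in(0,1)$. Consider the event that $\pi(X_j(t_0))\geq q$ for all these particles $j$, and that in each $J_i$ fewer than $N$ particles are infected during $[t_0,t_1]$. Given $\F_{t_0}$, its probability is at most
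\[
\Big((1-q)^{n-N}\sum_{j<N}\binom nj\Big)^l.
\]
\end{lemma}

\begin{proof}
Fix subsets $S_i\subset J_i$ with $|S_i|<N$, and consider the system in which the particles of $\bigcup_i(J_i\setminus S_i)$ are deleted at time $t_0$. A particle that stays healthy has no effect on the others. Therefore, if the particles of $J_i$ infected during the window are exactly those of $S_i$ for each $i$, then the two systems have the same infected sites, and the walks of the deleted particles avoid these sites. Given $\F_{t_0}$, these walks are independent of each other and of the reduced system. So the probability that they all avoid its infected sites, while $\pi\geq q$ at their starting points, is at most $(1-q)^{(n-N)l}$. Now sum over the sets $S_i$.
\end{proof}

\begin{lemma}\label{l:path}
Let $L\geq2$ be an integer and $t_1=t_0+4L^2$. If a particle recovers at $y$ at a time $s\in[t_0+2L^2,t_1]$, then
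\[
\pi(x)\geq q_L:=cL^{1-d}/\log L\qquad\text{for all }x\in B(y,2L),
\]
where $c>0$ depends only on $d$.
\end{lemma}

\begin{proof}
A site can only become infected through a jump from an infected neighbor. Going backwards in time, we find a nearest-neighbor path $(\gamma_u)_{0\leq u<s}$ such that $\gamma_u$ is infected at time $u$ and $|\gamma_{s-}-y|\leq1$. We choose $L$ points $(z_i,u_i)$ on it, with $z_i\in B(y,L)$ and $u_i\in[s-L^2,s)$. If $\gamma$ stays in $B(y,L)$ during $[s-L^2,s)$, take $u_i=s-iL$. Otherwise, take a point with $|z_i-y|=i$ for each $i=1,\dots,L$. In both cases
\[
|z_i-z_j|+|u_i-u_j|^{1/2}\geq|i-j|.
\]
Let $Z$ be the number of these points visited by a walk started from $x$ at time $t_0$. Then $\E Z\geq cL^{1-d}$ by~\eqref{eq:kernel}, and $\E Z^2\leq C(\log L)\,\E Z$ by~\eqref{eq:green}. The claim follows from $\P[Z>0]\geq(\E Z)^2/\E Z^2$.
\end{proof}

\section{The density of recovered particles}\label{s:density}

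We now prove Theorem~\ref{t:bound}, together with a concentration bound that is needed for local survival. Constants in this section depend only on $d$.

\begin{prop}\label{p:bound}
Let $\lambda_0\in(0,\infty]$ and $\rho_*=\rho_*(\lambda_0)$. There is $r_*=r_*(d,\lambda_0)$ such that, for all $\lambda\leq\lambda_0$ and $D>0$, every finite initial configuration, and all $x$, $t$ and $r\geq r_*$,
\begin{align}
\E[R_t(x)]&\leq\rho_*,\label{eq:mean}\\
\E\big[\big(R_t(B(x,r))-\rho_*r^d\big)_+\big]&\leq Cr^{d-1/16}.\label{eq:excess}
\end{align}
\end{prop}

\subsection{Fluids and loads}

Set
\[
\eps=\frac1{32(d+1)},\qquad\alpha=16(d+2),\qquad b=2\alpha,\qquad K=b(d+6).
\]
A large constant $A$ is chosen in Lemma~\ref{l:defects}. After that we take an integer $L_*$ large enough for all the inequalities that are said to hold ``for large $L$''. With $\kappa_0=\min\{\lambda_0,1\}$, define
\[
L_0=\max\big\{L_*,\lfloor\kappa_0^{-1/(d+3)}\rfloor\big\},\qquad L_{k+1}=L_k^\alpha,\qquad\mu_0=\max\{1,\kappa_0L_0^{d+3}\},\qquad\mu_k=1\quad(k\geq1).
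\]
The parameters of \emph{level} $k$ are as follows; we drop the index when the level is clear:
\[
\delta=\mu L^{-1/4},\qquad M=\lceil\mu L^{1/4}\rceil,\qquad N=\lceil\mu L^{1/2}\rceil,\qquad\ell=L^{1+2\eps}.
\]
Note that $1\leq\mu\leq L^{d+3}$ and $\sum_k\delta_k\leq2\delta_0$. If $L_0>L_*$ then $\mu_0=1$, and otherwise $\kappa_0\geq(L_*+1)^{-(d+3)}$. In both cases
\begin{equation}\label{eq:delta0}
\delta_0\leq C(L_*)\,\kappa_0^{1/(4d+12)}.
\end{equation}

The \emph{$k$-cell} with index $(z,n)\in\Z^d\times\Z_+$ is $V\times[nL^2,(n+1)L^2)$, where $V=Lz+[0,L)^d$ is its \emph{base} and $n$ is its \emph{layer}. For $k\geq1$, each $k$-cell is a union of $(k-1)$-cells, its \emph{subcells}. The distance between two cells of the same level is $\max\{|z-z'|,|n-n'|^{1/2}\}$.

Consider the times $u_i=4^iL^{2+2\eps}$ with $i\geq1$ and $u_i\leq\ell^2$. The \emph{attempt time} $\tau$ of a mark at level $k$ is the first $u_i$ for which $|W_{u_i}|\leq A\sqrt{u_i}$, if there is one.

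Each level has its own \emph{fluid} $f_t:\Z^d\to[0,\infty)$. It starts from $f_0\equiv\delta$ and solves $\partial_tf=\Delta f$, except for the transfers described next. When a particle is emitted by a mark $(y,s)$, it is \emph{offered} to level $0$. A particle offered to level $k$ is handled as follows.
\begin{enumerate}
\item If $M$ particles emitted from the same $k$-cell have already been admitted to level $k$, the particle is offered to level $k+1$ at once. Otherwise it is \emph{admitted}, and starts \emph{waiting}.
\item If its mark has no attempt time, it is offered to level $k+1$ at time $s+\ell^2$.
\item Otherwise, let $X$ be its position at time $s+\tau$. If $f(B(X,L))<1$ at that time, the particle is offered to level $k+1$. If not, it is \emph{loaded}: the unit mass $f\one_{B(X,L)}/f(B(X,L))$ is removed from the fluid, and from then on it is translated along with the particle.
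\end{enumerate}
The procedure stops when the particle is infected. If it has a load, the load is then returned to the fluid of its level, at the place where it is.

These rules are adapted to $(\F_t)$ and do not affect the particles. A particle is offered to level $k+1$ at age at most $\ell_k^2<L_{k+1}^2$, hence before its attempt time at that level. Only finitely many particles are emitted in finite time, while $M_k\to\infty$. So at each time, every recovered particle that is not resting is waiting or loaded at exactly one level. We say that it \emph{belongs} to that level.

Let $m_t$ be the sum of the fluid and all the loads of a given level. The next lemma says that $m$ is at least as concentrated as a Poisson system of walks of density $\delta$.

\begin{lemma}\label{l:laplace}
For times $t_1,\dots,t_l>0$ and finitely supported functions $g_j:\Z^d\to\mathbb R$,
\[
\E\exp\Big(\sum_j\langle m_{t_j},g_j\rangle\Big)\leq\exp\Big(\delta\sum_x\E_x\big[e^{\sum_jg_j(W_{t_j})}-1\big]\Big),
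\]
where $W$ is a walk started from $x$ under $\E_x$.
\end{lemma}

\begin{proof}
Let $v_t(x)=\log\E[\exp(\sum_{t_j>t}g_j(W_{t_j}))\mid W_t=x]$, a bounded summable function. Write $\nabla_ev(x)=v(x+e)-v(x)$ for the $2d$ unit vectors $e$. Between the times $t_j$,
\begin{equation}\label{eq:hopfcole}
\partial_tv+\frac1{2d}\sum_e\big(e^{\nabla_ev}-1\big)=0.
\end{equation}
Consider
\[
Z_t=\exp\Big(\sum_{t_j\leq t}\langle m_{t_j},g_j\rangle+\langle m_t,v_t\rangle\Big).
\]
It does not jump at the times $t_j$, nor when mass is transferred between the fluid and a load. The fluid contributes $\langle f,\partial_tv+\Delta v\rangle$ to the drift of $Z$ divided by $Z$. This is nonpositive, by~\eqref{eq:hopfcole} and $e^r-1\geq r$. A load $\phi$ is a probability measure that is shifted by each $e$ at rate $1/(2d)$. It contributes
\[
\langle\phi,\partial_tv\rangle+\frac1{2d}\sum_e\big(e^{\langle\phi,\nabla_ev\rangle}-1\big),
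\]
which is nonpositive by~\eqref{eq:hopfcole} and Jensen's inequality. So $Z$ is a nonnegative local supermartingale, and
\[
\E Z_{\max_jt_j}\leq\exp\Big(\delta\sum_xv_0(x)\Big)\leq\exp\Big(\delta\sum_x\big(e^{v_0(x)}-1\big)\Big).\qedhere
\]
\end{proof}

Taking $g=\one_V$ for a finite set $V$ gives $\E e^{m_t(V)}\leq e^{2\delta|V|}$. Therefore
\begin{equation}\label{eq:upper}
\E[m_t(V)]\leq2\delta|V|\qquad\text{and}\qquad\E\big[(m_t(V)-2\delta|V|)_+\big]\leq1.
\end{equation}

\subsection{Defects and bad cells}

We list the events that can prevent a level from handling the particles emitted in a cell.

\begin{defn}
Let $Q$ be a $k$-cell with base $V$ and layer $n$. It has a \emph{mark defect} if one of the following occurs:
\begin{itemize}
\item some mark in $Q$ has no attempt time at level $k$;
\item $k=0$ and $Q$ contains more than $M$ marks, or $k\geq1$ and some subcell contains more than $L^{1/8}$ marks;
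\item $\lambda>1$, $n\geq1$, and some site of $V$ has no mark during $[(n-1)L^2,nL^2)$.
\end{itemize}
The other defects are defined only for $n\geq4$. They refer to the window $[t_0,t_1]=[(n-3)L^2,(n+1)L^2]$.
\begin{itemize}
\item $Q$ has a \emph{mass defect} if $m_{t_0}(V)<\delta L^d/2$.
\end{itemize}
Let $n_0=\lceil\delta L^d/4\rceil$. Suppose that at time $t_0$ at least $n_0$ particles loaded at level $k$ are within distance $L$ of $V$, and let $J$ consist of the $n_0$ with the smallest labels.
\begin{itemize}
\item $Q$ has a \emph{displacement defect} if the walk followed at time $t_0$ by some particle of $J$ moves farther than $L^{1+\eps}$ during the window.
\item $Q$ has a \emph{contact defect} if $\pi(X_j(t_0))\geq q_L$ for all $j\in J$, but fewer than $N$ particles of $J$ are infected during the window.
\end{itemize}
\end{defn}

\begin{lemma}\label{l:load}
If a $k$-cell has no defect, then no particle emitted from it and admitted to level $k$ is offered to level $k+1$.
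\end{lemma}

\begin{proof}
Let $(y,s)$ be the mark of such a particle. It has an attempt time $\tau$, and we may assume that the particle stays healthy until $s+\tau$. Put $t_0=\max\{n-3,0\}L^2$ and $t_1=(n+1)L^2$.

We claim that, within distance $4L^{1+\eps}$ of $y$, a mass of at least $N$ is either in the fluid at time $t_0$ or is returned to it during $[t_0,t_1]$. This is clear if $f_{t_0}(V)\geq\delta L^d/4$, since $\delta L^d/4\geq N$ for large $L$. In particular it is clear for $n\leq3$.

Otherwise, as there is no mass defect, the loads put mass more than $\delta L^d/4$ on $V$ at time $t_0$. Each load has mass one and lies within distance $L$ of its carrier, so the set $J$ is defined. Our particle recovered at $y$ at a time in $[t_0+2L^2,t_1]$. Indeed, for $\lambda\leq1$ it recovered at time $s$, and for $\lambda>1$ an earlier recovery would have led to an earlier emission, because there is no mark defect. By Lemma~\ref{l:path}, $\pi\geq q_L$ at the positions of the particles of $J$. As there is no contact defect, at least $N$ of them are infected during the window. As there is no displacement defect, they return their loads within distance $4L^{1+\eps}$ of $y$. This proves the claim.

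By linearity, the fluid just before time $s+\tau$ is the heat flow of $f_{t_0}$, plus the heat flows of the loads returned since $t_0$, minus the heat flows of the loads taken since $t_0$. We evaluate it on $B=B(y+W_\tau,L)$.

Since $\tau\geq4L^{2+2\eps}$, the mass found in the claim flows for a time in $[\tau/2,2\tau]$, and starts within distance $(A+3)\sqrt\tau$ of every site of $B$. By~\eqref{eq:kernel}, it contributes at least
\[
c_ANL^d\tau^{-d/2}\geq c_ANL^{-2\eps d}.
\]
The loads taken since $t_0$ come from marks in at most $CL^{4\eps}$ layers, with at most $M$ from each cell. A load that comes from a mark at site $y'$ is taken within distance $(A+1)\ell$ of $y'$, and its heat flow runs for a time at most $2\ell^2$. Also $B\subset B(y,(A+1)\ell)$. By~\eqref{eq:displacement}, this load removes at most $C_Ae^{-|y-y'|/(2\ell)}$ from $B$. Summing over cells, the total removed is at most $C_AML^{4\eps}(\ell/L)^d$.

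As $4\eps(d+1)=1/8$, the fluid in $B$ is at least
\[
c_ANL^{-2\eps d}-C_AML^{2\eps(d+2)}\geq\mu L^{-2\eps d}\big(c_AL^{1/2}-2C_AL^{3/8}\big)\geq1
\]
for large $L$. So the particle is loaded.
\end{proof}

Call a finite family $\T$ of $k$-cells \emph{sparse} if
\[
\sum_{Q'\in\T\setminus\{Q\}}\dist(Q,Q')^{-1}\leq L_0^{-1/2}\qquad\text{for every }Q\in\T.
\]

\begin{lemma}\label{l:defects}
If $A$ and then $L_*$ are chosen large enough, the following holds at every level.
\begin{enumerate}[(a)]
\item A cell has a mark defect with probability at most $L^{-2K}$.
\item Fix one of the three other kinds of defect. If $\T$ is sparse, then all cells of $\T$ have this defect with probability at most $\exp(-L^{\eps/2}|\T|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are $\lfloor\eps\log_2L\rfloor$ times $u_i$. Put $Z_1=|W_{u_1}|/\sqrt{u_1}$ and $Z_i=|W_{u_i}-W_{u_{i-1}}|/\sqrt{u_i}$ for $i\geq2$. These variables are independent, $\E e^{Z_i}\leq C$ by~\eqref{eq:displacement}, and
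\[
\sum_i|W_{u_i}|/\sqrt{u_i}\leq2\sum_iZ_i.
\]
Hence a mark has no attempt time with probability at most $(Ce^{-A/2})^{\lfloor\eps\log_2L\rfloor}$. We fix $A$ so that this is at most $L^{-2K-d-3}$ for large $L$. A cell contains at most $L^{d+2}$ marks on average, so the first condition has probability at most $L^{-2K-1}$.

A $0$-cell contains on average $\kappa L^{d+2}\leq\mu/L$ marks. For $k\geq1$, a subcell contains on average at most $L_{k-1}^{d+2}=L^{1/16}$ marks. By Poisson tail bounds, the second condition has probability at most $L^{d+2}e^{-L^{1/8}}$. The third has probability at most $L^de^{-L^2}$.

(b) We may assume that all cells of $\T$ have layer at least $4$. Write $V_Q$ and $t_Q$ for the base of $Q$ and the start of its window.

For mass defects, let $G=\sum_{Q\in\T}\one_{V_Q}(W_{t_Q})$. Then $\sum_x\E_xG=|\T|L^d$. By~\eqref{eq:green} and sparsity,
\[
\sum_x\E_xG^2=\sum_{Q,Q'}\ \sum_{z\in V_Q,\,z'\in V_{Q'}}p_{|t_Q-t_{Q'}|}(z-z')\leq|\T|L^d\big(1+CL_0^{-1/2}\big)\leq2|\T|L^d.
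\]
Apply Lemma~\ref{l:laplace} with $g_Q=-\frac14\one_{V_Q}$, and use $e^{-G/4}-1\leq-G/4+G^2/32$. This gives
\[
\P\Big[\sum_Qm_{t_Q}(V_Q)\leq\tfrac12\delta L^d|\T|\Big]\leq\exp\Big(\big(\tfrac18-\tfrac14+\tfrac1{16}\big)\delta L^d|\T|\Big)\leq\exp\big(-L^{3/4}|\T|/16\big).
\]

For the remaining two kinds, keep at least a quarter of the cells of $\T$, all with the same layer modulo $4$. Windows of different layers then do not overlap, so we may condition successively on $\F_{t_0}$ and treat one layer at a time. Within a layer, the cells are at distance at least $L_0^{1/2}$ from each other, so their sets $J$ are disjoint.

Given $\F_{t_0}$, displacement defects within a layer are independent. By~\eqref{eq:displacement}, each has probability at most $Cn_0e^{-L^\eps/2}\leq e^{-L^\eps/4}$. For contact defects, Lemma~\ref{l:touch} gives for each cell a factor
\[
(n_0+1)^Ne^{-q_Ln_0/2}\leq\exp\big(C\mu L^{1/2}\log L-c\mu L^{3/4}/\log L\big)\leq e^{-L^{1/2}}.
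\]
In both cases the total is at most $\exp(-L^\eps|\T|/16)$, which is enough for large $L$.
\end{proof}

Call a $k$-cell \emph{bad} if some particle emitted from it is offered to level $k+1$.

\begin{lemma}\label{l:bad}
A $k$-cell is bad with probability at most $5L_k^{-K}$.
\end{lemma}

\begin{proof}
Suppose that a $k$-cell is bad and has no defect. By Lemma~\ref{l:load}, more than $M$ particles emitted from it were offered to level $k$. For $k=0$ this would be a mark defect, so $k\geq1$. These particles come from bad subcells, each of which contains at most $L_k^{1/8}$ marks. So there are at least $L_k^{1/8}$ bad subcells. At most $CL_{k-1}^{d+2}=CL_k^{1/16}$ subcells are within distance $L_{k-1}$ of a given one. We can therefore choose $b$ bad subcells at mutual distance at least $L_{k-1}$.

Iterating, every bad $k$-cell is the root of a tree of cells with two properties. First, each node of level $i+1$ that is not a leaf has as children $b$ of its subcells, at mutual distance at least $L_i$. Second, each leaf has a defect.

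Fix a tree with the first property, and assign one of the four kinds of defect to each leaf. The mark defect of a leaf depends only on the marks in it and in the cell just below it. These regions are disjoint for different leaves, so these defects are independent. Next, two leaves of level $j$ that descend from different children of a node of level $i+1$ are at distance at least $L_i/2$. For a given leaf and a given $i$, there are at most $b^{i+1}$ such other leaves. Since $\sum_{i\geq0}2b^{i+1}/L_i\leq L_0^{-1/2}$ for large $L_*$, the leaves of each level form a sparse family.

The probability of an intersection of events is at most any weighted geometric mean of their probabilities, with weights of sum at most one. Give weight $1/2$ to the event that all assigned mark defects occur. For each level $j$ and each of the three other kinds, give weight $2^{-j-4}$ to the event that all assigned defects of that level and kind occur. For large $L_*$ we have $\exp(-2^{-j-4}L_j^{\eps/2})\leq L_j^{-K}$ for all $j$. So, by Lemma~\ref{l:defects}, all assigned defects occur with probability at most
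\[
\prod_{\text{leaves}}L_{j}^{-K},\qquad\text{where $j$ is the level of the leaf}.
\]
Let $w_k$ be the sum of these products over all trees and assignments with a given root of level $k$. Then
\[
w_0\leq4L_0^{-K},\qquad w_k\leq4L_k^{-K}+\big(L_k^{d+2}w_{k-1}\big)^b.
\]
If $w_{k-1}\leq5L_{k-1}^{-K}=5L_k^{-2d-12}$, the last term is at most $L_k^{-b(d+6)}=L_k^{-K}$. By induction, $w_k\leq5L_k^{-K}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bound}]
Let $R^k_t(x)$ be the number of particles at $x$ that belong to level $k$. We first show that
\begin{equation}\label{eq:level}
\E[R^k_t(x)]\leq C\delta_k.
\end{equation}

A particle of level $k$ with age more than $L^3$ was already loaded at time $t-L^2$, and has followed a walk since then. The number of loaded particles in the base $V$ of a cell is at most the mass of $m$ within distance $L$ of $V$. By~\eqref{eq:upper}, its mean is at most $C\delta L^d$. Summing over bases with~\eqref{eq:kernel}, these particles contribute at most $C\delta$.

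Now consider particles of age at most $L^3$. For $k=0$, by~\eqref{eq:marks} they contribute at most $\kappa L_0^3\leq\delta_0$. Let $k\geq1$. Those emitted outside $B(x,L^2)$ contribute at most $CL^3e^{-\sqrt L}$, by~\eqref{eq:displacement}. For any other to exist, one of the at most $CL^{2d+3}$ cells of level $k-1$ that meet $B(x,L^2)\times[t-L^3,t]$ must be bad. By Lemma~\ref{l:bad}, this has probability at most $CL^{-9}$. By~\eqref{eq:marks} and the Cauchy--Schwarz inequality, their contribution is at most $CL^3L^{-9/2}\leq C\delta$. This proves~\eqref{eq:level}.

Resting particles exist only if $\lambda>1$. In that case $\delta_0\geq1$, and there is at most one per site. Summing over levels gives $\E[R_t(x)]\leq C\delta_0$.

For~\eqref{eq:excess}, let $r\geq r_*:=L_0^4$. By~\eqref{eq:level}, the levels with $L_k>r^{1/4}$ contribute at most $Cr^{d-1/16}$ to $\E[R_t(B(x,r))]$. There are at most $\log r$ other levels. For each of them, the particles in $B(x,r)$ are of three types.
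\begin{itemize}
\item Loaded particles number at most $m_t(B(x,2r))$. By~\eqref{eq:upper}, this exceeds $C\delta r^d$ by an amount of mean at most $1$.
\item Waiting particles emitted in $B(x,2r)$ come from at most $C(r/L)^dL^{4\eps}$ cells. So they number at most $CMr^dL^{4\eps-d}\leq C\delta r^d$.
\item Waiting particles emitted outside $B(x,2r)$ have age at most $\ell^2\leq r^{3/4}$. By~\eqref{eq:displacement}, their mean number is at most $Cr^{d+1}\exp(-r^{5/8})\leq C$.
\end{itemize}
Adding the resting particles, we obtain
\[
\E\big[\big(R_t(B(x,r))-C\delta_0r^d\big)_+\big]\leq Cr^{d-1/16}.
\]
By~\eqref{eq:delta0}, both claims follow if $C_*$ in~\eqref{eq:rhostar} is large enough.
\end{proof}

Theorem~\ref{t:bound} is the bound~\eqref{eq:mean} with $\lambda_0=\lambda$.

\section{Local survival}\label{s:local}

In this section we prove Theorem~\ref{t:local}. Fix $\lambda_0$, put $\rho_*=\rho_*(\lambda_0)$, and assume that $\lambda\leq\lambda_0$ and $\rho\geq\rho_*$. We condition on the number of particles that start at the origin. Constants $c,C$ may now depend on $d$ and $D$. A statement about an integer $r$ holds \emph{with high probability} (w.h.p.) if it fails with probability at most $C'r^{-c}$. Here $C'$ may also depend on $\lambda_0$, but not on $\lambda$, $\rho$ or $\eta_0(0)$. We may assume that $r$ is large and, by Section~2.1, that the system is finite.

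Let $G_r(\sigma)$ be the event that at time $r^2$ there are at least $\sigma r^d$ cases in $B(r)$.

\begin{lemma}\label{l:double}
There are $c_1,C_1>0$ such that, w.h.p., $G_r(C_1\rho_*)$ implies $G_{2r}(c_1\rho)$.
\end{lemma}

\begin{proof}
On $G_r(C_1\rho_*)$, tag $n=\lceil C_1\rho_*r^d\rceil$ cases that are in $B(r)$ at time $r^2$, in an $\F_{r^2}$-measurable way. Let $U=[2r^2,3r^2]$.

\medskip
\emph{Step 1: the tagged particles are often infected.}
Choose $H=H(d,D)$ such that a walk moves at most $(H-1)r$ by time $2D_+r^2$ with probability at least $7/8$. By~\eqref{eq:timechange} and Chebyshev's inequality, w.h.p.\ at least $3n/4$ tagged particles stay in $B(Hr)$ throughout $U$. By~\eqref{eq:excess} and Markov's inequality, w.h.p.
\[
\int_UR_t(B(Hr))\,dt\leq2\rho_*(Hr)^dr^2.
\]
With $C_1=8H^d$, the right-hand side is at most $nr^2/4$. A tagged particle that is not infected is recovered. Hence, w.h.p.,
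\begin{equation}\label{eq:first}
\int_U\#\{\text{infected tagged particles in }B(Hr)\}\,dt\geq nr^2/2.
\end{equation}

\emph{Step 2: they are spread out.}
Let $h=\lfloor r^{1/(d+2)}\rfloor$. For tagged $i\neq j$, the time change from time $r^2$ gives
\[
\int_U\one\{|X_i(t)-X_j(t)|\leq h\}\,dt\leq\Gamma_{ij}:=\frac1{2D_-}\int_{2D_-r^2}^{4D_+r^2}\one\{|X_i(r^2)-X_j(r^2)+V^{ij}(u)|\leq h\}\,du.
\]
Given $\F_{r^2}$, we have $\E\Gamma_{ij}\leq Ch^dr^{2-d}$ and $\Gamma_{ij}\leq Cr^2$, and the variables of disjoint pairs are independent. So $\sum_{i\neq j}\Gamma_{ij}$ has variance at most $Cn^3h^dr^{4-d}$. It is therefore at most $Cn^2h^dr^{2-d}$, except with probability $Cr^d/(nh^d)$, that is, w.h.p.

Partition $\Z^d$ into boxes of side $h$. Let $I_t$ consist of one site from each box that contains an infected tagged particle in $B(Hr)$ at time $t$, namely the site of such a particle. By~\eqref{eq:first} and the Cauchy--Schwarz inequality, w.h.p.
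\begin{equation}\label{eq:second}
\int_U|I_t|\,dt\geq\frac{(nr^2/2)^2}{nr^2+Cn^2h^dr^{2-d}}\geq cr^{d+2}h^{-d}.
\end{equation}

\emph{Step 3: the infection is easy to hit.}
Fix a realization in which~\eqref{eq:second} holds. Let $W$ be an independent walk started from $x\in B(r)$ at time zero, and let $Z=\int_U\one\{W_t\in I_t\}\,dt$. By~\eqref{eq:kernel}, $\E Z\geq cr^2h^{-d}$. Since $I_t$ has at most one site per box,~\eqref{eq:kernel} also gives $\sum_{y\in I_t}p_u(y-z)\leq Ch^{-d}$ for all $z$ and $u\geq h^2$. Thus
\[
\E Z^2\leq2\big(h^2+Cr^2h^{-d}\big)\E Z\leq Cr^2h^{-d}\,\E Z.
\]
So, for the window $[0,3r^2]$, we have $\pi\geq q$ on $B(r)$, where $q>0$ depends only on $d$ and $D$.

\medskip
\emph{Step 4: new cases.}
Let $J$ be the set of particles that start in $B(r)\setminus\{0\}$. W.h.p.\ $|J|\geq\rho r^d$. Apply Lemma~\ref{l:touch} with $l=1$ and $N=\lceil\beta|J|\rceil$. If $\beta=\beta(q)>0$ is small, its bound is at most $e^{-c|J|}$. Hence, w.h.p., $G_r(C_1\rho_*)$ implies that at least $\beta|J|$ particles of $J$ are cases at time $3r^2$.

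Choose $H'$ such that a walk moves more than $(H'-1)r$ by time $3D_+r^2$ with probability at most $\beta/4$. By~\eqref{eq:timechange}, w.h.p.\ at most $\beta|J|/2$ particles of $J$ leave $B(H'r)$ by time $3r^2$. This leaves at least $\beta\rho r^d/2$ cases in $B(H'r)$ at that time.

Finally, use~\eqref{eq:timechange} from time $3r^2$. Such a case $i$ is in $B(2r)$ at time $4r^2$ if $X_i(3r^2)+V^i(u)\in B(2r)$ for all $u\in[D_-r^2,D_+r^2]$. Given $\F_{3r^2}$, these events are independent, and they have probability at least $c$ by the invariance principle. Chebyshev's inequality now gives $G_{2r}(c_1\rho)$ w.h.p.
\end{proof}

\begin{lemma}\label{l:site}
There are $c_2,C_2>0$ such that, for each $x\in B(r)$, w.h.p.\ $G_r(c_1\rho)$ implies
\[
\int_{r^2}^{4r^2}\xi_t(x)\,dt\geq(c_2\rho-C_2\rho_*)r^2.
\]
\end{lemma}

\begin{proof}
Tag $\lceil c_1\rho r^d\rceil$ cases that are in $B(r)$ at time $r^2$. By~\eqref{eq:timechange}, the time that a tagged particle $i$ spends at $x$ during $[r^2,4r^2]$ is at least
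\[
T_i=\frac1{D_+}\int_{D_-r^2}^{2D_-r^2}\one\{X_i(r^2)+V^i(u)=x\}\,du.
\]
Given $\F_{r^2}$, the $T_i$ are independent and $\E T_i\geq cr^{2-d}$. Also $\E T_i^2\leq Cr\,\E T_i$, because $\int_0^{r^2}p_u(0)\,du\leq Cr$. So w.h.p.\ $\sum_iT_i\geq c_2\rho r^2$. It remains to show that, w.h.p.,
\begin{equation}\label{eq:recovered}
\int_{r^2}^{4r^2}R_t(x)\,dt\leq C_2\rho_*r^2.
\end{equation}

Let $u=\sqrt r$ and $\theta_t=\sum_zR_{t-u}(z)p_u(x-z)$. Cover $\Z^d$ by a grid of balls of radius $\sqrt u$. Then~\eqref{eq:kernel} and~\eqref{eq:excess} give a constant $C_3\geq1$ such that
\[
\E\big[(\theta_t-C_3\rho_*)_+\big]\leq Cu^{-1/32}.
\]
Write $R_t(x)=O_t+Y_t$, where $Y_t$ counts the particles that were infected at some time in $[t-u,t]$. Given $\F_{t-u}$, the variable $O_t$ is dominated by a sum of independent Bernoulli variables with total mean $\theta_t$. The bound~\eqref{eq:mean}, applied to the process restarted at time $t-u$, gives $\E[Y_t\mid\F_{t-u}]\leq\rho_*$. By~\eqref{eq:marks}, $Y_t$ is dominated by $1+\poisson(u)$.

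Therefore $\tilde R_t=R_t(x)\one\{\theta_t\leq2C_3\rho_*\}$ satisfies
\[
\E[\tilde R_t\mid\F_{t-u}]\leq(2C_3+1)\rho_*,\qquad\E\tilde R_t^2\leq Cu^2,\qquad\E[R_t(x)-\tilde R_t]\leq3\,\E\big[(\theta_t-C_3\rho_*)_+\big].
\]
The variables $\zeta_t=\tilde R_t-\E[\tilde R_t\mid\F_{t-u}]$ are orthogonal when their times differ by at least $u$. So $\int_{r^2}^{4r^2}\zeta_t\,dt$ has second moment at most $Cr^2u^3=Cr^{7/2}$. Chebyshev's inequality for this integral, and Markov's inequality for the integral of $R_t(x)-\tilde R_t$, prove~\eqref{eq:recovered}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Assume that $\rho\geq C_0\rho_*$, with $C_0$ so large that $c_1\rho\geq C_1\rho_*$ and $c_2\rho\geq2C_2\rho_*$. Fix $r$ and let $r_k=2^kr$. By Lemma~\ref{l:double}, w.h.p.\ $G_r(C_1\rho_*)$ implies $G_{r_k}(c_1\rho)$ for all $k\geq1$. On the latter event, Lemma~\ref{l:site} and the Borel--Cantelli lemma show that almost surely, for every $x$ and all large $k$,
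\[
\int_{r_k^2}^{r_{k+1}^2}\xi_t(x)\,dt\geq c_2\rho r_k^2/2.
\]
So $\mathcal E$ occurs with $c_0=c_2/32$. We have proved that
\begin{equation}\label{eq:start}
\P[\mathcal E\mid\eta_0(0)]\geq\P[G_r(C_1\rho_*)\mid\eta_0(0)]-C'r^{-c}.
\end{equation}

A particle that starts at the origin is a case. It is in $B(r)$ at time $r^2$ if its walk $V^i$ stays in $B(r)$ up to time $D_+r^2$. Hence, for fixed $r$, the first term on the right of~\eqref{eq:start} tends to one as $\eta_0(0)\to\infty$, uniformly in $\lambda$ and $\rho$. Taking $\lambda_0=\lambda$ and $r$ large, we get $\P[\mathcal E]>0$. Taking $\lambda_0=\infty$, and letting first $\rho\to\infty$ and then $r\to\infty$, we get $\P[\mathcal E]\to1$ uniformly in $\lambda$.

Finally, fix $\rho$ and choose $\lambda_0$ with $\rho\geq C_0\rho_*(\lambda_0)$. For the process without recovery, \cite[Theorem~1.1]{ds1} states that there is $\gamma>0$ such that almost surely, for all large $t$, no healthy particle is within distance $\gamma t$ of the origin. Applying~\eqref{eq:timechange} to the particles that start in $B(r/2)$ shows that, with probability tending to one, $B(r)$ contains at least $c\rho r^d$ particles at time $r^2$. After increasing $C_0$, it follows that $\P[G_r(C_1\rho_*)]\to1$ as $r\to\infty$ for the process without recovery.

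For fixed $r$, the infected sites of that process occupy a finite space-time volume up to time $r^2$. The probability that a mark falls in this volume tends to zero with $\lambda$, and otherwise the processes with and without recovery agree up to time $r^2$. Letting first $\lambda\to0$ and then $r\to\infty$ in~\eqref{eq:start} gives $\P[\mathcal E]\to1$.
\end{proof}

\section{Endemic stationary states}

The last theorem follows from Theorem~\ref{t:bound} and a second moment bound, which prevents mass from being lost in the limit.

\begin{proof}[Proof of Theorem~\ref{t:stationary}]
Start with independent $\poisson(\rho)$ numbers of particles at the sites of $B(n)$, all infected, and with no other particles. Let $\nu_n$ be the law of the configuration at a uniform time in $[0,n]$, seen from an independent uniform site of $B(n)$. Every healthy particle is recovered, so Theorem~\ref{t:bound} gives
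\[
\int(\eta(0)-\xi(0))\,d\nu_n\leq\rho_*(\lambda).
\]
By~\eqref{eq:timechange}, a particle moves at most $n^{2/3}$ by time $n$ with probability tending to one. Hence $\int\eta(0)\,d\nu_n\to\rho$. The time change for pairs gives
\[
\E\int_0^n\sum_x\eta_t(x)(\eta_t(x)-1)\,dt\leq\frac1{2D_-}\int_0^{2D_+n}\E\sum_{i\neq j}p_u\big(X_i(0)-X_j(0)\big)\,du\leq\frac{D_+}{D_-}\,n\rho^2|B(n)|.
\]
So $\int\eta(x)^2\,d\nu_n\leq\rho+\rho^2D_+/D_-$ for all $x$ and $n$.

The sequence $(\nu_n)$ is therefore tight, and each $\eta(x)$ is uniformly integrable along it. Let $\nu$ be a subsequential limit. It is translation invariant, because a unit shift changes $\nu_n$ by $O(1/n)$ in total variation. It has density $\rho$, and its density of healthy particles is at most $\rho_*(\lambda)$.

Let $F$ be a bounded function of finitely many sites. Then $\mathcal LF$ depends on a finite set $\Lambda$ of sites, and $|\mathcal LF|\leq C_F(1+\eta(\Lambda))$. By Dynkin's formula,
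\[
\Big|\int\mathcal LF\,d\nu_n\Big|\leq\frac{2\|F\|_\infty}n.
\]
Uniform integrability gives $\int\mathcal LF\,d\nu=0$.
\end{proof}

\end{document}
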